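\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[A short proof of uniqueness]{A short proof of the uniqueness of Rankin-Selberg $\gamma$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Henniart and Lomel\'i which characterizes Rankin-Selberg $\gamma$-factors in positive characteristic. A cuspidal representation of $\GL_n$ is globalized by imposing one congruence, on one vector, at one auxiliary place. A count of hyperplanes over the residue field shows that no other local component is cuspidal. The argument needs no classification of cuspidal representations, no theory of types and no Iwahori subgroups.
\end{abstract}

\maketitle

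\section{Introduction}

Let $F$ be a local field of characteristic $p>0$. A pair of irreducible representations of $\GL_m(F)$ and $\GL_n(F)$ has a $\gamma$-factor defined by Rankin-Selberg integrals \cite{jpss}, and another defined by the Langlands-Shahidi method \cite{lo16}. Shahidi compared the two constructions by a local computation \cite{sha}. Henniart and Lomel\'i showed that their agreement is forced: at most one system of $\gamma$-factors has certain natural local properties and satisfies the global functional equation \cite[Theorem~2.2]{hl}. Our purpose is to give a simpler proof of this uniqueness theorem.

The difficulty lies in realizing a given cuspidal representation as a component of a cuspidal automorphic representation which has no other cuspidal component. Following \cite{h}, one forms a Poincar\'e series. Its level must be deep enough for the series to be non-zero, yet shallow enough to exclude cuspidal components. In \cite{hl}, the level consists of an Iwahori subgroup at one place and an opposite pro-$p$ Iwahori subgroup at another. Non-vanishing is deduced from the Bushnell-Kutzko construction of all cuspidal representations \cite{bk}, and the components at the two places are identified by means of types and covers \cite{bk98,m}. Gan and Lomel\'i \cite{gl}, who treat all reductive groups, dispense with \cite{bk} by choosing the two places to have large residue fields. They keep the opposite Iwahori subgroups, and conclude with the depth zero theory of Morris and Moy-Prasad \cite{m,mp}. A version for quasi-split groups, also built on opposite Borel subgroups, is \cite[Lemma~3.1]{lo}.

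We take as level the stabilizer of a vector modulo a single place $w$. Only finitely many rational matrices can contribute to the value of the series at the identity. We pick a vector which is moved by each of them other than $1$, and this remains true modulo almost every $w$; so exactly one term survives. The stabilizer is so large that half a page of direct argument shows that it fixes no non-zero vector in a cuspidal representation (Lemma~\ref{locallemma}). Thus the second auxiliary place and the appeal to \cite{bk,bk98,m,mp} both disappear. Nor do we have to globalize the central character, or to make the representations unitary. What we assume is listed in \S~\ref{notation}; it is foundational material, on which the earlier proofs also rely.

The induction of \S~3 is that of \cite{hl}, and the idea of using a large auxiliary place is taken from \cite[Lemma~2.1]{gl}, the closest earlier work. Stabilizers of vectors also occur, as period subgroups, in the globalization of distinguished representations \cite{psp}, \cite[Theorem~1.3]{gl}. The antecedents of Lemma~\ref{locallemma} are given in \S~\ref{credit}. Our contribution is the choice of level, and the elementary proof which it makes possible.

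\section{The uniqueness theorem}

\subsection{Notation}\label{notation} Fix a prime $p$. We write $\mathscr{L}(p)$ for the class of all $(F,\pi_1,\pi_2,\psi)$ in which $F$ is a local field of characteristic $p$, $\psi$ is a non-trivial character of $F$, and $\pi_1$, $\pi_2$ are irreducible smooth complex representations of $\GL_m(F)$, $\GL_n(F)$, for some $m,n \geq 1$. The pair $(m,n)$ is the degree. The ring of integers of $F$ is $\cO_F$, with maximal ideal $\fp_F$. A global function field $K$ has ad\`ele ring $\A_K$, and at a place $v$ we write $K_v$, $\cO_v$, $\fp_v$. A tilde denotes the contragredient. Cuspidal representations, local or automorphic, are irreducible but need not be unitary.

We use three standard facts about $G = \GL_n$. In them, $N$ runs over the unipotent radicals of the proper standard parabolic subgroups.

\begin{itemize}
\item[(A)] An irreducible smooth representation of $G(F)$ is the Langlands quotient of a representation induced from quasi-tempered ones. It is also a subquotient of a representation induced from cuspidal ones. Irreducible quasi-tempered representations are generic. See \cite{si,bz,z}.

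\item[(B)] A vector in a smooth representation $V$ of $G(F)$ has zero image in the Jacquet module $V_N$ if and only if its average over every sufficiently large compact open subgroup of $N(F)$ is zero. If $V$ is cuspidal, that is, irreducible with all $V_N = 0$, then its coefficients have compact support modulo the center. See \cite[2.33, 3.21]{bz}.

\item[(C)] Let $z \in \A_K^\times$ with $|z| \neq 1$, and let $c \in \mathbb{C}^\times$. Let $\mathcal{A}_0(z,c)$ be the space of functions $\varphi$ on $G(K) \backslash G(\A_K)$ which are right invariant under some compact open subgroup and satisfy, for all $g$ and $N$,
\begin{equation*}
   \varphi(zg) = c\,\varphi(g), \qquad \int_{N(K) \backslash N(\A_K)} \varphi(xg) \, dx = 0.
\end{equation*}
Under right translation, $\mathcal{A}_0(z,c)$ is a direct sum of cuspidal automorphic representations. Each of them is a restricted tensor product $\Pi = \otimes' \, \Pi_v$, so its restriction to $G(K_v)$ is a direct sum of copies of $\Pi_v$. See \cite{ha}, \cite[\S~5]{bj} and \cite{f}.
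\end{itemize}
Fact (C) is usually stated for a fixed unitary central character. One reduces to that case by twisting by a power of $|\det|$ to make $c=1$, and decomposing under the compact abelian group $\A_K^\times / K^\times z^{\mathbb{Z}}$.

\subsection{Theorem}\label{uniquenessthm} (Henniart-Lomel\'i). \emph{There is at most one rule $\gamma$ attaching to each $(F,\pi_1,\pi_2,\psi) \in \mathscr{L}(p)$ an element $\gamma(s,\pi_1 \times \pi_2,\psi)$ of $\mathbb{C}(q_F^{-s})$, where $q_F = |\cO_F/\fp_F|$, in such a way that the following hold.}
\begin{itemize}
\item[(i)] (Naturality). \emph{The factor is unchanged when the quadruple is transported along an isomorphism of local fields.}

\item[(ii)] (Isomorphism). \emph{The factor is unchanged when $\pi_1$ and $\pi_2$ are replaced by isomorphic representations.}

\item[(iii)] (Compatibility with Tate's thesis). \emph{In degree $(1,1)$, $\gamma(s,\chi_1 \times \chi_2,\psi)$ is Tate's factor $\gamma(s,\chi_1\chi_2,\psi)$.}

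\item[(iv)] (Dependence on $\psi$). \emph{For $a \in F^\times$ put $\psi^a(x) = \psi(ax)$. In degree $(m,n)$, with $\omega_{\pi_h}$ the central character of $\pi_h$,
\begin{equation*}
   \gamma(s,\pi_1 \times \pi_2,\psi^a) = \omega_{\pi_1}(a)^{n} \omega_{\pi_2}(a)^{m} |a|_F^{mn(s-\frac{1}{2})} \gamma(s,\pi_1 \times \pi_2,\psi).
\end{equation*}}

\item[(v)] (Multiplicativity). \emph{For $h = 1,2$, suppose that $\pi_h$ is a subquotient of the representation parabolically induced from an irreducible $\tau_{h1} \otimes \cdots \otimes \tau_{hd_h}$, and that either {\rm (a)} $\pi_h$ is generic, or {\rm (b)} the $\tau_{hi}$ are quasi-tempered and $\pi_h$ is the Langlands quotient. Then
\begin{equation*}
   \gamma(s,\pi_1 \times \pi_2,\psi) = \prod_{i,j} \gamma(s,\tau_{1i} \times \tau_{2j},\psi).
\end{equation*}}

\item[(vi)] (Unramified twists). \emph{For $s_0 \in \mathbb{C}$,
\begin{equation*}
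   \gamma(s,|\det|_F^{s_0} \pi_1 \times \pi_2,\psi) = \gamma(s+s_0,\pi_1 \times \pi_2,\psi).
\end{equation*}}

\item[(vii)] (Global functional equation). \emph{Suppose given a global field $K$ of characteristic $p$, a non-trivial character $\Psi$ of $\A_K/K$, and cuspidal automorphic representations $\Pi_1$, $\Pi_2$ of $\GL_m(\A_K)$, $\GL_n(\A_K)$. If $\Psi$, $\Pi_1$ and $\Pi_2$ are unramified outside a finite set of places $S$, then
\begin{equation*}
   L^S(s,\Pi_1 \times \Pi_2) = L^S(1-s,\widetilde{\Pi}_1 \times \widetilde{\Pi}_2) \prod_{v \in S} \gamma(s,\Pi_{1,v} \times \Pi_{2,v},\Psi_v).
\end{equation*}}
\end{itemize}

The proof occupies \S\S~3 and 4. We first comment on the statement and recall its main application.

\subsection{Remark}\label{Lremark} The partial $L$-functions in (vii) are the continuations, as rational functions, of Euler products over $v \notin S$ which converge in a right half-plane. In particular they are non-zero. They are defined by Satake parameters, and so do not depend on the rule $\gamma$.

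\subsection{Remark} The exponents of the two central characters in (iv) are interchanged in the arXiv version of \cite{hl}. Our proof applies to either form, since it uses only that the multiplier is non-zero and independent of the rule. Property (vi) will not be used at all.

\subsection{The two constructions} The factors $\gamma^{\rm RS}$ of \cite{jpss} satisfy (i)--(vii). So do the factors $\gamma^{\rm LS}$ which \cite{lo16} attaches to the representation $\pi_1 \otimes \widetilde{\pi}_2$ of the Levi subgroup $\GL_m \times \GL_n$ of $\GL_{m+n}$. These properties of the constructions are assembled in \cite[\S\S~2.6--2.7]{hl}; they play no part in the proof of the theorem. As there, one obtains the following consequence.

\medskip

\noindent{\bf Corollary.} \emph{The rules $\gamma^{\rm RS}$ and $\gamma^{\rm LS}$ coincide on $\mathscr{L}(p)$.}

\section{Proof of Theorem~\ref{uniquenessthm}}

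\subsection{}\label{noncuspidal} Let $\gamma$ and $\gamma'$ both satisfy the hypotheses. We show by induction on $m+n$ that they agree on every quadruple $(F,\pi_1,\pi_2,\psi)$ of degree $(m,n)$, for all fields $F$ at once. Property (iii) settles degree $(1,1)$, so let $m+n>2$.

Using (A), write $\pi_1$ and $\pi_2$ as Langlands quotients and apply (v.b). The quasi-tempered representations which appear are generic, so we may apply (v.a) to them, with cuspidal inducing data. The result is
\begin{equation*}
   \gamma(s,\pi_1 \times \pi_2,\psi) = \prod_{i,j} \gamma(s,\rho_i \times \sigma_j,\psi),
\end{equation*}
where $\rho_i$ and $\sigma_j$ are cuspidal representations of $\GL_{m_i}(F)$ and $\GL_{n_j}(F)$, with $\sum m_i = m$ and $\sum n_j = n$. The same formula, with the same $\rho_i$ and $\sigma_j$, holds for $\gamma'$. If $\pi_1$ or $\pi_2$ is not cuspidal, the corresponding list has at least two members, so $m_i + n_j < m+n$ for all $i$, $j$. By induction, \emph{$\gamma$ and $\gamma'$ agree in degree $(m,n)$ whenever one of the two representations is not cuspidal.}

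\subsection{} Suppose now that $\pi_1$ and $\pi_2$ are cuspidal. If $k$ is the residue field of $F$, then $F \simeq k((T))$. By (i), we may therefore take $F = K_o$, where $K = k(T)$ and $o$ is the place $T=0$. Fix a non-trivial character $\Psi$ of $\A_K/K$. We have $\Psi_o = \psi^a$ for some $a \in F^\times$, so by (iv) we may take $\psi = \Psi_o$. The next result is proved in \S~4.

\subsection{Theorem}\label{localglobalthm} \emph{Let $o$ be a place of a global function field $K$, and let $\pi$ be a cuspidal representation of $\GL_n(K_o)$. For all but finitely many places $w \neq o$, there is a cuspidal automorphic representation $\Pi$ of $\GL_n(\A_K)$ such that:}
\begin{itemize}
\item[(a)] \emph{$\Pi_o \simeq \pi$;}
\item[(b)] \emph{$\Pi_v$ is unramified for $v \notin \{o,w\}$;}
\item[(c)] \emph{if $n \geq 2$, no $\Pi_v$ with $v \neq o$ is cuspidal.}
\end{itemize}

\subsection{} Let $\Pi_1$ and $\Pi_2$ be given by Theorem~\ref{localglobalthm} for $\pi_1$ and $\pi_2$, and take $S$ as in (vii) with $o \in S$. By (vii) and Remark~\ref{Lremark},
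\begin{equation*}
   \prod_{v \in S} \gamma(s,\Pi_{1,v} \times \Pi_{2,v},\Psi_v) = \prod_{v \in S} \gamma'(s,\Pi_{1,v} \times \Pi_{2,v},\Psi_v) \neq 0.
\end{equation*}
One of $m$, $n$ is at least $2$. Hence for each $v \neq o$ one of $\Pi_{1,v}$, $\Pi_{2,v}$ is not cuspidal, and the two factors at $v$ are equal by \S~\ref{noncuspidal}. Cancel them. By (ii), what remains is $\gamma(s,\pi_1 \times \pi_2,\psi) = \gamma'(s,\pi_1 \times \pi_2,\psi)$. \qed

\section{Proof of Theorem~\ref{localglobalthm}}

As in \cite[Appendix~1]{h}, we sum a coefficient of $\pi$ over the rational points. Put $G = \GL_n$ and $F = K_o$. Fix a vector $u_0$ of $\pi$ and a vector $\lambda$ of $\widetilde{\pi}$ with $\langle u_0,\lambda \rangle = 1$. By (B), for every vector $u$ of $\pi$ and every $r>0$ the set
\begin{equation*}
   C(u,r) = \{ g \in G(F) : |\det g|_F = r, \ \langle \pi(g)u,\lambda \rangle \neq 0 \}
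\end{equation*}
is compact.

\subsection{}\label{level} We begin with the level. Since $G(K)$ is a discrete subgroup of $G(\A_K)$, the set
\begin{equation*}
   \Sigma = G(K) \cap \Big( C(u_0,1) \times \prod_{v \neq o} G(\cO_v) \Big)
\end{equation*}
is finite. Since $K$ is infinite, $K^n$ is not a finite union of proper subspaces. So there is a non-zero row vector $\xi \in K^n$ with $\xi\delta \neq \xi$ for every $\delta \in \Sigma - \{1\}$.

A non-zero vector of $K^n$ is integral, with non-zero reduction, at all but finitely many places. Let $w \neq o$ be any place at which this holds for $\xi$ and for all the vectors $\xi\delta - \xi$, $\delta \in \Sigma - \{1\}$. Define
\begin{equation*}
   H_w = \{ g \in G(\cO_w) : \xi g \equiv \xi \bmod \fp_w \}, \qquad H = H_w \times \prod_{v \notin \{o,w\}} G(\cO_v).
\end{equation*}
By the choice of $w$, the only element of $\Sigma$ lying in $H_w$ is $1$.

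\subsection{} Write $g \in G(\A_K)$ as $(g_o,g^o)$, with $g_o$ its component at $o$. For a vector $u$ of $\pi$, set
\begin{equation*}
   f_u(g) = \langle \pi(g_o)u,\lambda \rangle \, \mathbf{1}_H(g^o), \qquad \varphi_u(g) = \sum_{\delta \in G(K)} f_u(\delta g).
\end{equation*}
If $f_u(\delta g) \neq 0$, the product formula shows that $\delta g$ lies in the compact set $C(u,|\det g|) \times H$. The sum is therefore finite, uniformly for $g$ in a compact set. For $u = u_0$ and $g = 1$, a contributing $\delta$ lies in both $\Sigma$ and $H_w$, whence
\begin{equation}\label{nonzero}
   \varphi_{u_0}(1) = \langle u_0,\lambda \rangle = 1.
\end{equation}

Let $z$ be a uniformizer of $F$, viewed as an id\`ele, and let $c = \omega_\pi(z)$. We check that $\varphi_u \in \mathcal{A}_0(z,c)$. It is left invariant under $G(K)$, right invariant under $H$ and under the stabilizer of $u$ in $G(F)$, and $\varphi_u(zg) = c\,\varphi_u(g)$. For $N$ as in \S~\ref{notation}, the quotient $N(K) \backslash N(\A_K)$ is compact, and unfolding gives
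\begin{equation*}
   \int_{N(K) \backslash N(\A_K)} \varphi_u(xg) \, dx = \sum_{\delta \in G(K)/N(K)} \int_{N(\A_K)} f_u(\delta x g) \, dx.
\end{equation*}
Each integral on the right has a compactly supported integrand, and contains the factor $\int_{N(F)} \langle \pi(\delta x g_o)u,\lambda \rangle \, dx$. This factor may be computed over any sufficiently large compact open subgroup of $N(F)$, so it vanishes by (B), applied to the vector $\pi(g_o)u$.

\subsection{} Thus $u \mapsto \varphi_u$ is a $G(F)$-equivariant map from $\pi$ to the $H$-fixed vectors of $\mathcal{A}_0(z,c)$, and it is non-zero by \eqref{nonzero}. Projecting onto a suitable summand in (C), we obtain a cuspidal automorphic representation $\Pi$ and a non-zero $G(F)$-map $\pi \rightarrow \Pi^H$. This gives (a) and (b).

It also shows that, for every $v \neq o$, the representation $\Pi_v$ has a non-zero vector fixed by the stabilizer in $G(\cO_v)$ of some non-zero row vector modulo $\fp_v$. So (c) is a consequence of the following lemma.

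\subsection{Lemma}\label{locallemma} \emph{Let $F$ be any non-Archimedean local field, with residue field $k$, and let $n \geq 2$. Let $J$ be the stabilizer in $\GL_n(\cO_F)$ of a non-zero row vector over $k$. If $V$ is a cuspidal representation of $\GL_n(F)$, then $V^J = 0$.}

\medskip

\noindent\emph{Proof.} After conjugation, the row vector is $(0,\ldots,0,1)$. Let $\varpi$ be a uniformizer and $a = {\rm diag}(\varpi,\ldots,\varpi,1)$. In blocks of sizes $n-1$ and $1$,
\begin{equation*}
   J = \begin{pmatrix} \GL_{n-1}(\cO_F) & \cO_F \\ \fp_F & 1+\fp_F \end{pmatrix}, \qquad
   J' = aJa^{-1} = \begin{pmatrix} \GL_{n-1}(\cO_F) & \fp_F \\ \cO_F & 1+\fp_F \end{pmatrix}.
\end{equation*}
So $J'$ is the stabilizer in $\GL_n(\cO_F)$ of the \emph{column} vector $e = {}^t(0,\ldots,0,1) \in k^n$.

Let $N$ be the upper block unipotent group of type $(n-1,1)$. The groups $N_r = a^{-r}N(\cO_F)a^r$, $r \geq 0$, increase and exhaust $N(F)$. Let $E_r$ be the operator on $V$ of averaging over $N_r$, and put $U = E_0\,a$. A row operation shows that $J = N_0 (J \cap J')$, so on $V^{J'} = aV^J$ the operator $E_0$ is the average over $J$. Hence $U$ maps $V^J$ to itself. As $a^r N_0 a^{-r} \subset N_0$, we have $E_0\,a^r E_0 = E_0\,a^r$, and therefore
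\begin{equation*}
   U^r = E_0\,a^r = a^r E_r \qquad (r \geq 1).
\end{equation*}
By (B), every vector is killed by a power of $U$. It is thus enough to prove that $U$ is injective on $V^J$; in other words, that a vector $y \in V^{J'}$ with $E_0\,y = 0$ is zero.

Define a $V$-valued function $\Phi$ on the non-zero columns of $k^n$ by
\begin{equation*}
   \Phi(ge) = gy, \qquad g \in \GL_n(\cO_F).
\end{equation*}
This makes sense because $J'$ fixes $y$, and $\Phi$ is $\GL_n(\cO_F)$-equivariant. The $N_0$-orbit of $e$ is the affine hyperplane $x_n = 1$, so $E_0\,y = 0$ says that $\Phi$ sums to zero over this hyperplane. By equivariance, $\Phi$ sums to zero over every affine hyperplane missing the origin. Now define $\Phi(0)$ so that $\Phi$ sums to zero over $k^n$. A hyperplane through the origin is the complement of its other translates, so $\Phi$ sums to zero over it too. Consequently, for every linear form $\ell$ on $k^n$, including $\ell = 0$,
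\begin{equation*}
   \sum_{x \,:\, \ell(x-e) = 0} \Phi(x) = 0.
\end{equation*}
Add these equations over all $\ell$. With $q = |k|$, the point $e$ is counted $q^n$ times, and every other point $q^{n-1}$ times. Since $\sum_x \Phi(x) = 0$, we are left with $(q^n - q^{n-1})\,\Phi(e) = 0$. So $y = \Phi(e) = 0$. \qed

\medskip

This completes the proof of Theorem~\ref{localglobalthm}, and with it that of Theorem~\ref{uniquenessthm}.

\subsection{Remark}\label{credit} The statement of the lemma is known. It follows from \cite{m,mp}, or from the theory of new vectors \cite{jpss81} and the fact that a cuspidal representation of $\GL_n(F)$, $n \geq 2$, has conductor exponent at least $n$. The direct proof above combines two classical devices: the operator used by Jacquet and Casselman to compare fixed vectors with Jacquet modules \cite[\S~4]{c}, and the inversion of the Radon transform over a finite field. The latter is an elementary counterpart of the invertibility theorem of Howlett and Lehrer \cite{hle}.

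\subsection{Remark} For $K = k(T)$ and $o = \infty$, the choices in \S~\ref{level} can be made explicit. The elements of $\Sigma$ have polynomial entries, say of degree less than $d$. One may take $\xi = (1,T^d,\ldots,T^{(n-1)d})$, and for $w$ any finite place of degree at least $nd$. Theorem~\ref{localglobalthm} replaces \cite[Theorem~3.3]{hl} without implying it: there, two auxiliary places are used, but both have degree one. The degree of $w$ is immaterial for Theorem~\ref{uniquenessthm}.

\end{document}
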